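\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rdb}{\mathbb R}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Real $G$-injective envelopes as fixed point spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blecher, Cecco and Kalantar that the equivariant injective, ternary and $C^*$-envelopes commute with complexification. The real injective envelope is obtained as the fixed point space of a conjugation on the complex one. No prior theory of real injectivity is needed, not even the existence of real envelopes.
\end{abstract}

\maketitle

\section{Introduction}

Injectivity for real operator spaces was first considered by Ruan \cite{ROnr,RComp}, and real injective envelopes were developed by Sharma \cite{Sharma}. Blecher, Cecco and Kalantar \cite{BCK} combined this subject with Hamana's equivariant theory \cite{Ham85,Ham11}. Their main result, \cite[Theorem 4.10]{BCK}, says that
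$$I_G(X)_c = I_G(X_c) \qquad \text{and} \qquad \cT_G(X)_c = \cT_G(X_c)$$
for every discrete group $G$ and every real $G$-operator space $X$, and that $I_G(X)$ is a real $G$-$C^*$-subalgebra of $I_G(X_c)$ if $X$ is unital. Here $I_G$ and $\cT_G$ are the injective and ternary $G$-envelopes, and $X_c$ is the complexification. The later categorical treatment \cite{Cecco} quotes this result from \cite{BCK}, whose proof is the only earlier one known to us.

That proof starts from the real envelope, so it first needs Hamana's construction over the real field. Injectivity of $I_G(X)_c$ then comes from the nonequivariant comparison of real and complex injectivity, a criterion for $G$-injectivity involving $l^\infty(G,X)$, and a computation of $l^\infty(G,X)_c$ (results 4.1 and 4.5--4.8 there). Rigidity comes from an averaging argument and the theorem that the identity of a Banach algebra is an extreme point of its unit ball. The products come from real versions of the Choi--Effros theorem and of the ternary structure theorem for injective spaces.

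All of these steps can be dropped if one starts from the complex envelope $E$ of $X_c$. The conjugation of $X_c$ extends to $E$, and its fixed point space is injective and rigid directly from the definitions. The direction matters: a real map on the fixed points always extends to a complex map on $E$, whereas a complex map on $E$ need not preserve the fixed points.

Extending a symmetry to an envelope is a standard device, which goes back to Hamana and appears in the proof of \cite[Theorem 4.16]{BCK}. The arguments closest to ours are those of Blecher, Kaad and Mesland \cite[Proposition 1.16]{BKM} and of Blecher and Wang \cite[Theorems 2.4 and 2.8]{BW}, which extend involutions to $C^*$-envelopes. It is pointed out in the proof of \cite[Corollary 4.3]{BCK} that this method gives $C^*_e(X)_c = C^*_e(X_c)$. It is also known that the injective envelope commutes with passage to the conjugate space \cite{BW,BReal}. Our observation is that the device proves the whole equivariant theorem, and constructs the real envelope at the same time.

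Section 2 contains the one lemma that we need. In Section 3 we prove the main theorem, and also the companion result \cite[Corollary 4.13]{BCK} that a complex space has the same envelopes over both fields. Section 4 is a supplement on approximately unital algebras.

Our terminology is that of \cite{BLM,BCK}. Throughout, $G$ is a discrete group. A real or complex $G$-{\em operator space} is an operator space on which $G$ acts by complete isometries, linear over the field in question. It is {\em unital} if it is a unital operator space and $G$ fixes the unit; $G$-operator systems are examples. A {\em real} (resp.\ {\em complex}) {\em morphism} is a $G$-equivariant real (resp.\ complex) linear complete contraction. Over either field, $Z$ is $G$-{\em injective} if every morphism into $Z$ from a $G$-invariant subspace of a $G$-operator space $W$ extends to $W$. A $G$-{\em injective envelope} $I_G(X)$ is a $G$-injective space which contains $X$ as a $G$-subspace and is {\em rigid}, meaning that the only morphism $I_G(X) \to I_G(X)$ fixing $X$ pointwise is the identity $I$. Envelopes are unique: injectivity gives morphisms fixing $X$ in both directions between two of them, and rigidity makes these mutually inverse.

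A {\em TRO} is a closed space of Hilbert space operators which is closed under the ternary product $xy^*z$. When $I_G(X)$ is a TRO (resp.\ a $C^*$-algebra containing $X$ unitally), $\cT_G(X)$ (resp.\ $C^*_{e,G}(X)$) is the subTRO (resp.\ $C^*$-subalgebra) generated by $X$. We use two classical facts, both about complex spaces only.

\begin{itemize}
\item[(A)] (Hamana \cite{Ham85,Ham11}.) Every complex $G$-operator space $Y$ has a complex $G$-injective envelope. It may be taken to be a TRO, and if $Y$ is unital it may be taken to be a $C^*$-algebra whose identity is the unit of $Y$. (The reason for the second sentence is recalled in Remark 2 of Section 3.)
\item[(B)] (\cite[Corollary 4.4.6]{BLM}.) A surjective complex linear complete isometry between complex TROs preserves the ternary product.
\end{itemize}

\section{Complexifications and conjugations}

A complex operator space $Z \subset B(K)$ is also a real one, by regarding $K$ as a real Hilbert space. The same operators acting on the conjugate Hilbert space form a complex operator space $\overline{Z}$. It has the same matrix norms, products and adjoints as $Z$, and only the scalar multiplication is conjugated. For $a,b \in M_n(Z)$ we have the familiar identity
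\begin{equation} \label{max}
\left\| \begin{bmatrix} a & -b \\ b & a \end{bmatrix} \right\| = \max \{ \|a+ib\|, \, \|a-ib\| \},
\end{equation}
because the scalar unitary $\frac{1}{\sqrt2}\left[\begin{smallmatrix} 1 & i \\ 1 & -i \end{smallmatrix}\right]$ conjugates this matrix to ${\rm diag}(a+ib,\,a-ib)$.

The {\em complexification} of a real operator space $V \subset B(H)$ is $V_c = V + iV \subset B(H_c)$. The map $\theta_V(x+iy) = x-iy$ is implemented by complex conjugation on $H_c$, so it is completely isometric. Thus \eqref{max} gives
\begin{equation} \label{norm}
\|x+iy\| = \left\| \begin{bmatrix} x & -y \\ y & x \end{bmatrix} \right\|, \qquad x,y \in M_n(V).
\end{equation}
Hence complete isometries complexify to complete isometries. In particular $V_c$ does not depend on $H$, and $G$-actions and inclusions pass to complexifications.

A {\em conjugation} on a complex $G$-operator space is a $G$-equivariant conjugate linear complete contraction $\sigma$ with $\sigma^2 = I$. It is necessarily completely isometric.

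\begin{lemma} \label{lem}
Let $Z$ be a complex $G$-operator space.
\begin{itemize}
\item[(1)] If $F$ is the fixed point space of a conjugation $\sigma$ on $Z$, then $Z = F_c$.
\item[(2)] Every real morphism $\varphi : V \to Z$ extends to a complex morphism $V_c \to Z$.
\item[(3)] If $Z$ is complex $G$-injective, then it is real $G$-injective.
\end{itemize}
\end{lemma}

\begin{proof}
(1)\ We have $F \cap iF = (0)$ and $z = \frac{z+\sigma z}{2} + i \, \frac{z - \sigma z}{2i}$, so $Z = F \oplus iF$. For $a,b \in M_n(F)$ the two norms on the right of \eqref{max} are equal, since $\sigma$ is completely isometric. So the matrix norms of $Z$ are those in \eqref{norm}.

(2)\ Send $x+iy$ to $\varphi(x) + i\varphi(y)$. This map is complex linear and equivariant. For $x,y \in M_n(V)$, with $\varphi$ applied entrywise, \eqref{max} and \eqref{norm} give
$$\|\varphi(x) + i\varphi(y)\| \leq \left\| \begin{bmatrix} \varphi(x) & -\varphi(y) \\ \varphi(y) & \varphi(x) \end{bmatrix} \right\| \leq \|x+iy\|.$$

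(3)\ Given $V \subset W$ and a real morphism $V \to Z$, extend it to $V_c$ by (2), extend further to $W_c$ by injectivity, and restrict to $W$.
\end{proof}

{\bf Remark.} These statements are not new. Formula \eqref{norm} and item (1) are due to Ruan \cite{RComp}, and their derivation from \eqref{max} is as in \cite[Section 2]{BCK}. Item (3) is one direction of \cite[Corollary 4.12]{BCK}. Its proof here is the usual argument that the right adjoint of an embedding preserving functor preserves injectives.

\section{Envelopes of real and complex $G$-spaces}

The following contains \cite[Theorem 4.10 and Corollary 4.11 (1)]{BCK}.

\begin{theorem} \label{main}
Let $X$ be a real $G$-operator space, and let $E = I_G(X_c)$ be as in {\rm (A)}. Then $\theta_X$ extends to a conjugation $\sigma$ on $E$. For any such $\sigma$, the fixed point space $F$ has the following properties.
\begin{itemize}
\item[(1)] $F$ is a real $G$-injective envelope of $X$, and $F_c = E$. Thus $I_G(X)$ exists and $I_G(X)_c = I_G(X_c)$.
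\item[(2)] $F$ is a real subTRO of $E$ on which $G$ acts by ternary automorphisms, and $\cT_G(X)_c = \cT_G(X_c)$.
\item[(3)] If $X$ is unital, in particular if it is a $G$-operator system, then $F$ is a real $C^*$-subalgebra of $E$ whose identity is the unit of $X$. Moreover $G$ acts on $E$ and $F$ by $*$-automorphisms, and $C^*_{e,G}(X)_c = C^*_{e,G}(X_c)$.
\end{itemize}
\end{theorem}

\begin{proof}
By injectivity, the complex morphism $\theta_X : \overline{X_c} \to E$ extends to a complex morphism $\sigma : \overline{E} \to E$. View $\sigma$ as a conjugate linear map on $E$. Then $\sigma^2$ is a complex morphism fixing $X_c$, so $\sigma^2 = I$ by rigidity.

(1)\ Clearly $X \subset F$, and $E = F_c$ by Lemma \ref{lem} (1). By Lemma \ref{lem} (3), $E$ is real $G$-injective. Hence so is $F$, since the real morphism $\frac12(I+\sigma)$ projects $E$ onto $F$. Now let $u : F \to F$ be a real morphism fixing $X$. By Lemma \ref{lem} (2) it extends to a complex morphism $E \to E$. The extension fixes $X_c$, so it is the identity. Therefore $u = I$, and $F$ is rigid.

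(2)\ By (B), the map $\sigma : \overline{E} \to E$ and the elements of $G$ preserve the ternary product. This gives the first assertion. Next, $\cT_G(X)$ is the closed real span $T \subset F$ of the words $x_1x_2^*x_3 \cdots x_{2k}^*x_{2k+1}$ with letters in $X$, and $\cT_G(X_c)$ is the closed complex span of the same words. The subspace $T_c = T + iT$ of $F_c$ is closed by \eqref{norm}, so it equals $\cT_G(X_c)$.

(3)\ Here $E$ is a $C^*$-algebra with identity $1 \in X$, and $xy = x1^*y$ and $x^* = 1x^*1$. So $\sigma$ and the elements of $G$, which fix $1$ and preserve ternary products, preserve products and adjoints. In particular $F$ is a real $C^*$-subalgebra. The same two formulas show that a subTRO containing $1$ is a $C^*$-subalgebra, so the last equality is the one in (2).
\end{proof}

{\bf Remarks.} 1)\ No choice of realization affects the theorem. Any real $G$-injective envelope of $X$ is isomorphic to $F$ over $X$. If it is given as a TRO, then this isomorphism is ternary, by (B) applied to its complexification. Also, in (3) the algebras $F$ and $E$ are the envelopes in the categories of unital $G$-operator spaces and of $G$-operator systems, whenever $X$ belongs to these. Indeed the morphisms there are exactly our unital morphisms, and any extension of a unital map is unital.

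\smallskip

2)\ For the reader's convenience we recall Hamana's reason for the algebraic part of (A). Let $Y \subset B(K)$, unitally if $Y$ is unital, and let $E = I_G(Y)$. The map $y \mapsto (g^{-1}y)_{g \in G}$ embeds $Y$ equivariantly in the $C^*$-algebra $M = l^\infty(G,B(K))$ with the translation action. This algebra is $G$-injective: extend the coordinate of a morphism at the neutral element to a complete contraction $\psi$ by Wittstock's theorem, and take $w \mapsto (\psi(g^{-1}w))_g$. So there are morphisms $\alpha : E \to M$ and $\beta : M \to E$ fixing $Y$, and $\beta\alpha = I$ by rigidity. Thus $E$ is a copy of the range of the completely contractive projection $P = \alpha\beta$, which is unital if $Y$ is. Such a range is a TRO under $P(xy^*z)$ by Youngson's theorem. In the unital case it is a $C^*$-algebra under $P(xy)$ by the Choi--Effros theorem. See \cite[Theorems 4.4.9 and 1.3.13]{BLM}.

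\bigskip

We turn to the companion result. We keep the passage to the complex linear part of a map from \cite[Corollary 4.13]{BCK}, but replace the extreme point theorem by the classical trick of taking powers.

\begin{theorem} \label{same}
The complex $G$-injective envelope $E$ of a complex $G$-operator space $Y$ is also its real $G$-injective envelope. The same holds for $\cT_G(Y)$, and for $C^*_{e,G}(Y)$ if $Y$ is unital.
\end{theorem}

\begin{proof}
By Lemma \ref{lem} (3), $E$ is real $G$-injective. Let $u : E \to E$ be a real morphism fixing $Y$. Its complex linear part $z \mapsto \frac12(u(z) - iu(iz))$ is a complex morphism fixing $Y$, and so equals $I$. Hence $u = I + a$ with $a$ conjugate linear. The same reasoning applies to $u^2 = I + 2a + a^2$, whose complex linear part is $I + a^2$. Thus $a^2 = 0$, and $I + na = u^n$ is a contraction for every $n$. This forces $a = 0$, so $E$ is real rigid. Finally, since $iY = Y$, the real and complex spans of the words in $Y$ agree, which gives the remaining assertions.
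\end{proof}

The next statements, which are steps towards the theorems in \cite{BCK} (Corollaries 4.8 and 4.12 there), now become consequences.

\begin{corollary}
A real $G$-operator space $X$ is $G$-injective if and only if $X_c$ is complex $G$-injective. For a complex $G$-operator space, real and complex $G$-injectivity are equivalent.
\end{corollary}

\begin{proof}
A space is $G$-injective exactly when it equals its envelope. In Theorem \ref{main} we have $X = F$ if and only if $X_c = E$. For the second statement use Theorem \ref{same}.
\end{proof}

\section{Approximately unital algebras}

For trivial $G$, Theorem \ref{main} gives \cite[Theorem 4.2 (1), (2)]{BCK}. For completeness we deduce part (3) of that result too. It concerns real operator algebras or Jordan operator algebras $A \subset B(H)$ which are {\em approximately unital}, so that there are contractions $e_t \in A$ with $e_ta \to a$ and $ae_t \to a$ for all $a \in A$ (see \cite[Section 4]{BT}). The only extra ingredient is the complex argument behind \cite[Corollary 4.2.8]{BLM}.

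\begin{corollary}
Let $A$ be an approximately unital real operator algebra (resp.\ Jordan operator algebra). Then $I(A_c) = I(A)_c$ may be taken to be a unital $C^*$-algebra, and $I(A)$ a real unital $C^*$-subalgebra which contains $A$ as a subalgebra (resp.\ Jordan subalgebra).
\end{corollary}

\begin{proof}
The net $(e_t)$ is an approximate identity for $C^*(A)$ (see \cite[Lemma 2.1.6]{BLM}). So in any $*$-representation it converges strongly to a projection, and we may assume that $e_t \to 1$ strongly on $H$. As in Remark 2 above, $E = I(A_c)$ is the range of a completely contractive projection $P$ on $B(H_c)$ fixing $A_c$.

For a unit vector $\zeta \in H_c$, write the contractive functional $\langle P(\cdot)\zeta,\zeta\rangle$ as $\langle \pi(\cdot)\xi,\eta\rangle$, with $\pi$ a unital $*$-representation and $\|\xi\|, \|\eta\| \leq 1$. If $p$ is the strong limit of $\pi(e_t)$, then $\langle p\xi,\eta\rangle = \lim_t \langle e_t\zeta,\zeta\rangle = 1$. Hence $\xi = p\xi = \eta$ and $\langle P(1)\zeta,\zeta\rangle = 1$. It follows that $P(1) = 1$.

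So $E$ is a unital $C^*$-algebra under the product $P(xy)$, and $A$ is a real subalgebra (resp.\ Jordan subalgebra) of it. Also $E$ is an injective envelope of $(A + \Rdb 1)_c$. Take a conjugation $\sigma$ on $E$ extending $\theta_{A + \Rdb 1}$, and hence extending $\theta_A$. Its fixed point space is $I(A)$ by Theorem \ref{main} (1) applied to $A$. It is a real unital $C^*$-subalgebra by Theorem \ref{main} (3) applied to $A + \Rdb 1$.
\end{proof}

\end{document}
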